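\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Quasi-perfect Lee Codes of Radius 2 in Every Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear 2-quasi-perfect Lee codes over $\Z_p^n$ are shown to exist for every prime $p\geq5$ and every sufficiently large $n$. Their redundancy is within two symbols of the least allowed by the sphere packing bound. The infinite families known before have dimension $n=(p^k\pm1)/2$ and packing density tending to $1/2$. When the alphabet may grow with $n$, density $2/5-o(1)$ is reached in all large dimensions. Moreover, explicit 2-quasi-perfect codes of density greater than $2/3$ are given whenever $n$ is a prime power congruent to 1 modulo 6.
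\end{abstract}

\section{Introduction}

The conjecture of Golomb and Welch \cite{GW} states that Lee spheres of radius $r\geq2$ do not tile $\Z^n$ when $n\geq3$. Its history is surveyed by Horak and Kim in \cite{HK}. Leung and Zhou in \cite{LZ} proved it for linear codes of radius 2, and a proof of the whole conjecture has recently been announced by Chen, Huang and Luo in \cite{CHL}. This leaves the question of which Lee spaces contain a quasi-perfect code, that is, a code whose covering radius exceeds its error correction by one.

The first answers concerned low dimensions. AlBdaiwi and Bose in \cite{AB} treated $n=2$, and Horak and Gro\v{s}ek in \cite{HG} found examples with $n=3$. Unbounded dimension was reached by Camarero and Mart\'{\i}nez in \cite{CM}. For each prime $p\geq7$ with $p\equiv\pm5\pmod{12}$, they built a linear 2-quasi-perfect code over $\Z_p^n$, where $n$ is the even number among $(p\pm1)/2$. Later, Mesnager, Tang and Qi in \cite{MTQ} used conics over $\F_{p^k}$ to obtain $n=(p^k+1)/2$ or $n=(p^k-1)/2$, according to the class of $p^k$ modulo 3. Recently, Satake in \cite{Satake} obtained $n=(p^k-1)/2$ for all $p\geq5$ and $p^k\geq14$ from a cubic curve. A further construction, for certain $n\equiv1\pmod6$, is reported in \cite{HK}.

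Let us call \textsl{density} of a 2-error correcting code the fraction of the space covered by the spheres of radius 2 around its codewords. The families of \cite{CM,MTQ,Satake} have density tending to $1/2$. For a fixed alphabet they provide $O(\log N)$ dimensions up to $N$, and all the alphabets together provide $O(N/\log N)$ of them. Denser packings are known if no condition is put on the covering radius: Xiao and Zhou in \cite{XZ} gave lattice packings of density tending to $2/3$.

The missing dimensions cannot be filled by shortening. Indeed, if a column is deleted from the parity-check matrix of a 2-error correcting code, then it becomes a syndrome of weight at least 4. In the present paper all the large dimensions are obtained by a different method. The main result is the following.

\begin{theorem}\label{thm:main}
For every prime $p\geq5$ there is $n_0(p)$ such that, for every $n\geq n_0(p)$, there exists a linear 2-quasi-perfect Lee code over $\Z_p^n$ with $p^{n-r}$ codewords, where
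$$r=2\left\lceil\log_p\tfrac{5n}{4}\right\rceil+1.$$
Its density is greater than $p^{-3}$. In particular, no linear 2-error correcting code over $\Z_p^n$ has redundancy smaller than $r-2$.
\end{theorem}

These codes lift to every alphabet whose size is a multiple of $p$, which gives:

\begin{corollary}\label{cor:main}
If $m$ has a prime factor greater than 3, then $\Z_m^n$ contains a linear 2-quasi-perfect Lee code for all but finitely many $n$.
\end{corollary}

If the alphabet may depend on the dimension, then the density can be bounded below by an absolute constant.

\begin{theorem}\label{thm:all}
For every $\varepsilon>0$ and every sufficiently large $n$ there exists a linear 2-quasi-perfect Lee code of density at least $\frac25-\varepsilon$ over $\Z_m^n$, for some $m$ with $5n\leq m\leq6n$.
\end{theorem}

In addition, the limit $1/2$ of the earlier families is surpassed in infinitely many dimensions.

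\begin{theorem}\label{thm:dense}
For every prime power $n\equiv1\pmod6$ there exists an explicit linear 2-quasi-perfect Lee code over $\Z_{n^2-1}^n$ of density
$$\frac{2n^2+2n+1}{3(n^2-1)}>\frac23.$$
\end{theorem}

As a packing density, the constant $2/3$ is due to Xiao and Zhou. The contribution of Theorem~\ref{thm:dense} is to attain it with covering radius 3.

\begin{example}
Let $n=7$. The seven elements $(1,3+bi)$, $b\in\Z_7$, of the group $\Z_3\times(\Z[i]/7\Z[i])^*$ define a 2-quasi-perfect code with 144 cosets. The sphere of radius 2 has 113 words, and the code of \cite{MTQ} in this dimension has 169 cosets.
\end{example}

Some ingredients come from earlier work. Most of the parity-check columns in Theorems~\ref{thm:main} and~\ref{thm:all} have the form $(1,a,a^2)$, as in the BCH codes studied by Roth and Siegel in \cite{RS}. Theorem~\ref{thm:dense} uses the Sidon set of Bose \cite{Bose}. Lee packings have been derived from Sidon sets before, see \cite{Kov,XZ}. Random choices on top of an algebraic Sidon set, followed by an extension to a maximal set, were used by Ruzsa in \cite{Ruzsa} to build small maximal Sidon sets. The idea added here is that $O(\sqrt n)$ extra columns can force the removal of a prescribed number of BCH columns and, at the same time, cover the syndromes that the removal leaves uncovered.

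Section~\ref{sec:codes} translates the problem into one about generators of Abelian groups and defines the Cayley graphs to be used. Their error correction is studied in Section~\ref{sec:correction} and their diameter in Section~\ref{sec:diameter}. In Section~\ref{sec:dimension} the number of generators is made exactly $n$, which proves Theorems~\ref{thm:main} and~\ref{thm:all}. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}. Section~\ref{sec:discussion} comments on the results and on what remains open.

\section{Codes and Generators}\label{sec:codes}

The \textsl{Lee weight} of a word of $\Z_m^n$ is the least value of $\sum|c_i|$ over its representatives $c\in\Z^n$, and the distance between two words is the weight of their difference. A linear code is a subgroup of $\Z_m^n$. Its \textsl{error correction} is the greatest radius for which the spheres around the codewords are disjoint, and its \textsl{covering radius} is the least radius for which they cover the space. The code is \textsl{2-quasi-perfect} if these numbers are 2 and 3. For $m\geq5$ a sphere of radius 2 has $2n^2+2n+1$ words.

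Let $H=(x_1,\dots,x_n)$ be a family of elements of a finite Abelian group $\Gamma$. The union of two families will mean their concatenation. A \textsl{combination} of $H$ is a formal sum $\sum c_ix_i$ with integer coefficients. Its \textsl{weight} is $\sum|c_i|$, and it \textsl{involves} $x_i$ if $c_i\neq0$. Let $B_t(H)\subseteq\Gamma$ be the set of values of the combinations of weight at most $t$. This is the ball of radius $t$ around 0 in the Cayley graph $Cay(\Gamma;\pm H)$. Following Bajnok and Ruzsa \cite{BR}, $H$ is called \textsl{4-independent} if no combination of weight 1, 2, 3 or 4 has value 0.

The next lemma is the form of the correspondence between codes and graphs \cite{CM,MTQ} that will be needed.

\begin{lemma}\label{lem:code}
Let $H$ be a 4-independent family of $n$ elements with $B_3(H)=\Gamma$, and suppose that $2n^2+2n+1<|\Gamma|<8\binom n3$. If $m\geq5$ and $m\Gamma=0$, then
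$$\mathcal C=\Bigl\{c\in\Z_m^n \Bigm| \sum c_ix_i=0\Bigr\}$$
is a 2-quasi-perfect code with $m^n/|\Gamma|$ codewords and density $(2n^2+2n+1)/|\Gamma|$.
\end{lemma}

\begin{proof}
The map $c\mapsto\sum c_ix_i$ is onto, so $\mathcal C$ has $|\Gamma|$ cosets. Every nonzero codeword has weight at least 5, and every coset contains a word of weight at most 3. By the first inequality, the spheres of radius 2 do not cover the space. By the second one, two words of weight 3 lie in the same coset, so the spheres of radius 3 are not disjoint.
\end{proof}

From here to the end of Section~\ref{sec:dimension}, $\ell\geq5$ is a prime, $\F_q$ is a finite field of characteristic at least 5, and
$$\Gamma=\Z_\ell\times\F_q\times\F_q,\qquad h_a=(1,a,a^2)\quad(a\in\F_q).$$
Multiplication by 2, 3 or 4 is a bijection of $\Gamma$. The first coordinate of an element is called its \textsl{level}. Let $\Omega$ be the set of elements whose level is not in $\{\pm1,\pm3\}$, so that $|\Omega|=(\ell-4)q^2\geq q^2$.

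\begin{definition}
Given a set $S\subseteq\F_q$ and a family $Z$ of elements of $\Omega$, let
$$H(S,Z)=(h_a)_{a\in S}\cup Z,\qquad \mathcal G(S,Z)=Cay(\Gamma;\pm H(S,Z)).$$
\end{definition}

\section{Error Correction of $\mathcal G(S,Z)$}\label{sec:correction}

In this section the 4-independence of $H(S,Z)$ is reduced to the independence of $S$ in an auxiliary graph. First, let us collect the properties of the elements $h_a$.

\begin{lemma}\label{lem:parabola}
The following statements hold.
\begin{enumerate}
\item The family $(h_a)_{a\in\F_q}$ is 4-independent.
\item Let $\lambda\in\{\pm1,\pm2\}$, $\mu\in\{\pm1\}$ and $x\in\Gamma$. The equation $\lambda h_a+\mu h_b=x$ has at most two solutions $(a,b)$, unless $\lambda+\mu=0$ and $x=0$.
\item If $x$ has level 1 and is none of the $h_a$, then there are at least $(q-1)/12$ pairwise disjoint sets $\{a,b,c\}$ with $x=h_a+h_b-h_c$.
\end{enumerate}
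\end{lemma}

\begin{proof}
In a vanishing combination of weight at most 4, the sum of the coefficients is a multiple of $\ell$, so it is 0. The first item follows because $a+b$ and $a^2+b^2$ determine the unordered pair $\{a,b\}$.

In the second item, the case $\lambda+\mu=0$ follows from the first item. Otherwise, eliminating $b$ from the last two coordinates gives a quadratic equation in $a$ with leading coefficient $\lambda\mu(\lambda+\mu)\neq0$.

For the third item, let $x=(1,u,v)$ with $v\neq u^2$. The equation is equivalent to
$$c=a+b-u,\qquad (a-u)(b-u)=\tfrac12(u^2-v),$$
which has $q-1$ solutions. A given element occurs at most once as $a$, once as $b$ and twice as $c$. Hence each solution shares an element with at most 12 solutions, itself included, and the sets can be chosen greedily.
\end{proof}

\begin{definition}
Let $Z$ be a family in $\Gamma$. Its \textsl{conflict graph} $K(Z)$ has vertex set $\F_q$, and distinct vertices $a,b$ are adjacent if $h_a+h_b$ or $h_a-h_b$ belongs to $B_2(Z)$. A vertex $a$ is \textsl{blocked} for $Z$ if $h_a\in B_3(Z)$. It is \textsl{free} for $Z$ if it is not blocked and lies on no edge. An \textsl{independent set} of $K(Z)$ is a set of unblocked, pairwise nonadjacent vertices, and $\alpha(Z)$ is the greatest size of such a set.
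\end{definition}

A combination of weight at most 2 with value $\pm h_a\pm h_b$, $a\neq b$, is said to \textsl{produce} the edge $ab$. By Lemma~\ref{lem:parabola}, a combination produces at most one edge. Note that enlarging $Z$ can only add edges and blocked vertices, and that each added edge or blocked vertex lowers $\alpha$ by at most one.

Let us call $Z$ \textsl{admissible} if it is a 4-independent family in $\Omega$ and $2h_a\notin B_2(Z)$ for every $a$. Subfamilies of an admissible family are admissible.

\begin{theorem}\label{thm:correction}
Let $Z$ be admissible and let $S$ be a maximal independent set of $K(Z)$. Then $H(S,Z)$ is 4-independent, $S$ contains every free vertex, and $h_a\in B_3(H(S,Z))$ for every $a\in\F_q$.
\end{theorem}

\begin{proof}
Suppose that a vanishing combination has weight $i$ on the $h_a$ and weight $j$ on $Z$, with $0<i+j\leq4$. Both families are 4-independent, so $i,j\geq1$. If $i=3$, then a member of $Z$ has level $\pm1$ or $\pm3$. If $i=2$, then $S$ contains an edge or some $2h_a$ lies in $B_2(Z)$. If $i=1$, then $S$ contains a blocked vertex. All three cases contradict the hypotheses.

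By maximality, a vertex $a\notin S$ is blocked or adjacent to some $b\in S$. Thus it is not free, and $h_a$ lies in $B_3(Z)$ or in $\pm h_b+B_2(Z)$.
\end{proof}

\section{Diameter of $\mathcal G(S,Z)$}\label{sec:diameter}

By Theorem~\ref{thm:correction}, the elements $\pm h_a$ are within distance 3 of 0. In this section the other elements are reached by paths that use $h_a$ only for free vertices $a$. These paths exist for every maximal independent set $S$, so the choice of $S$ remains available to adjust the dimension.

Let us fix $\ell$, $C>0$ and $0<\varepsilon<1$, and let $P$ be a 4-independent family of at most $C\sqrt q$ elements of level 0. Since all its combinations have level 0, $P$ is admissible and blocks no vertex. All the constants, including those implied by the $O$ notation, depend only on $\ell$, $C$ and $\varepsilon$, and $q$ is assumed to be large in terms of them. \textsl{With high probability} means with probability tending to 1 as $q\to\infty$.

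Two facts will be used repeatedly. First, in a family of $O(\sqrt q)$ elements, a given member is involved in $O(q^{(t-1)/2})$ combinations of weight at most $t$, for $t\leq4$. The second is McDiarmid's inequality \cite{McD}: if a function $f$ of $N$ independent random variables changes by at most $\Delta$ when one variable is changed, then for $u>0$
\begin{equation}\label{eq:mcd}
\Pr(f\leq\mathbb Ef-u)\leq\exp\bigl(-2u^2/(N\Delta^2)\bigr).
\end{equation}

\subsection{Case of level $\pm1$}

In this case it is enough to discard a small random part of $P$.

\begin{lemma}\label{lem:thin}
There are a constant $\eta>0$ and a subfamily $Z$ of $P$ such that:
\begin{enumerate}
\item $\alpha(Z)\leq\alpha(P)+\varepsilon q/2$;
\item for every $x$ of level 1 that is none of the $h_a$, there are at least $\eta q$ pairwise disjoint sets $\{a,b,c\}$ of vertices free for $Z$ with $x=h_a+h_b-h_c$.
\end{enumerate}
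\end{lemma}

\begin{proof}
The graph $K(P)$ has at most $Dq$ edges, for a constant $D\geq1$. Let $Z$ be obtained by discarding each member of $P$ independently with probability $\delta=\varepsilon/(16D)$. A combination of $P$ that produces $ab$ has level 0, so its value is $\pm(h_a-h_b)$. By 4-independence it is unique up to sign. Hence an edge remains in $K(Z)$ exactly when the one or two members involved in its combination are kept. The expected number of lost edges is at most $2\delta Dq=\varepsilon q/8$. By Markov's inequality, the first item holds with probability at least $3/4$.

Now let us fix $x$ as in the second item. Lemma~\ref{lem:parabola} gives at least $q/13$ disjoint sets. The degrees of $K(P)$ add up to at most $2Dq$, so at least $q/26$ of these sets meet at most $52D$ edges each. Such a set consists of free vertices for $Z$ with probability at least $\delta^{52D}$. Thus the number of sets that become free has expectation at least $2\eta q$, where $\eta=\delta^{52D}/52$. The decision on one member of $P$ affects $O(\sqrt q)$ edges, so it changes this number by $O(\sqrt q)$. By \eqref{eq:mcd}, the number is smaller than $\eta q$ with probability at most $\exp(-c_1\sqrt q)$, for a constant $c_1>0$. A union bound over the at most $q^2$ elements $x$ ends the proof.
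\end{proof}

Let us fix such a family $Z$, and let $I$ be the set of its free vertices. Note that $|I|\geq\eta q$.

\subsection{Case of the remaining levels}

Here some random generators are added. Let $s=\lfloor q^{0.45}\rfloor$ and let $Y=(y_1,\dots,y_s)$ consist of independent uniform elements of $\Omega$. A fixed combination of $Z\cup Y$ of weight at most 4 that involves some $y_i$ takes any given value with probability at most $q^{-2}$, as is seen by conditioning on the other members of $Y$.

An edge at a vertex of $I$ can only be produced by one of the $O(s\sqrt q)$ combinations of weight at most 2 that involve $Y$. Therefore, whatever the values of the $y_i$,
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{if a subfamily $W$ of $Z\cup Y$ blocks at most $\sqrt q$ vertices, then all but $O(q^{0.95})$ vertices of $I$ are free for $W$.}
\end{equation}

\begin{lemma}\label{lem:admissible}
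With high probability, $Z\cup Y$ is admissible and blocks at most $\sqrt q$ vertices.
\end{lemma}

\begin{proof}
Only the combinations that involve $Y$ have to be considered. There are $O(sq^{3/2})$ of weight at most 4, and each vanishes with probability at most $q^{-2}$. There are $O(s\sqrt q)$ of weight at most 2, and each equals some $2h_a$ with probability at most $q^{-1}$. Hence admissibility fails with probability $O(q^{-0.05})$. Finally, there are $O(sq)$ of weight at most 3, so the expected number of blocked vertices is $O(s)$. Markov's inequality gives the second claim.
\end{proof}

An element $x$ will be written as $y+eh_a+e'h_b$, with $y\in Y$ and $e,e'\in\{\pm1\}$. A difficulty is that $y$ itself might prevent $a$ or $b$ from being free. The next technical lemma shows that this seldom happens.

\begin{lemma}\label{lem:self}
Let $W$ be a family of at most $(C+1)\sqrt q$ elements of $\Gamma$, let $x\notin B_1(W)$ and let $e,e'\in\{\pm1\}$. There are $O(q^{7/4})$ pairs $(a,b)\in\F_q^2$ such that $a$ is free for $W$ but not for $W\cup(y)$, where $y=x-eh_a-e'h_b$.
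\end{lemma}

\begin{proof}
For such a pair, some combination $cy+w$, where $w$ is a combination of $W$ and $c\neq0$, produces an edge at $a$ or has value $\pm h_a$. After a change of sign, $c>0$.

Suppose first that an edge $ad$ is produced. Then $c\in\{1,2\}$, $w\in B_{2-c}(W)$ and, for some signs $\sigma,\tau$,
$$ce'h_b+\tau h_d=cx+w-(ce+\sigma)h_a.$$
Let us fix one of the $O(\sqrt q)$ choices of $c,w,\sigma,\tau$. By Lemma~\ref{lem:parabola}, each $a$ allows at most two values of $b$, except possibly when $c=1$ and $(e+\sigma)h_a=x+w$. In that case $x+w\neq0$, because $x\notin B_1(W)$. So $e+\sigma=\pm2$, and the exception concerns at most one $a$. This gives at most $3q$ pairs for each choice, and $O(q^{3/2})$ in total.

Suppose now that $a$ becomes blocked. Then $c\in\{1,2,3\}$, $w\in B_{3-c}(W)$ and, for some sign $\sigma$,
$$(ce+\sigma)h_a+ce'h_b=cx+w.$$
Three cases are distinguished.
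\begin{enumerate}
\item Case $c\geq2$. There are $O(\sqrt q)$ values of $w$, and for each of them $a$ determines $b$. This gives $O(q^{3/2})$ pairs.
\item Case $c=1$, $\sigma=e$. By Lemma~\ref{lem:parabola}, each of the $O(q)$ values of $w$ gives at most two pairs.
\item Case $c=1$, $\sigma=-e$. Now $e'h_b-x\in B_2(W)$, and it is enough to show that this holds for $O(q^{3/4})$ values of $b$. Let us form a bipartite graph on two copies of $B_1(W)$, joining $u$ to $v$ with label $b$ when $u+v=e'h_b-x$. Every value of $b$ in question is a label. The consecutive labels of a 4-cycle would satisfy $h_{b_1}+h_{b_3}=h_{b_2}+h_{b_4}$, so $b_1\in\{b_2,b_4\}$. This is impossible, since distinct edges with a common end have distinct labels. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph with $N$ vertices and no 4-cycle has $O(N^{3/2})$ edges. Here $N=O(\sqrt q)$.\qedhere
\end{enumerate}
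\end{proof}

Some members of $Z$ will be dropped in Section~\ref{sec:dimension}, and then they too have to be reached. For this reason, given $x\in\Gamma$, let $Z_x$ be the family $Z$ without any member equal to $x$ or $-x$.

\begin{theorem}\label{thm:cover}
With high probability, every $x\in\Gamma\setminus B_1(Y)$ of level different from $\pm1$ can be written as $y_i\pm h_a\pm h_b$, with $a$ and $b$ free for $Z_x\cup Y$.
\end{theorem}

\begin{proof}
Let us fix $x$ of level different from $\pm1$. If its level is not $\pm3$, let $e=1$ and $e'=-1$. If it is $\pm3$, let $e=e'=\mp1$. Since $\pm5\notin\{\pm1,\pm3\}$ in $\Z_\ell$, in both cases
$$y(a,b)=x-eh_a-e'h_b$$
belongs to $\Omega$ for all $a,b$. In this proof $(a,b)$ ranges over the pairs of distinct elements of $I$. Call an index $i$ \textsl{useful} if $y_i=y(a,b)$ for some such pair. Each value comes from at most two pairs, so an index is useful with probability at least $\kappa=\eta^2/(3\ell)$. By \eqref{eq:mcd}, there are at least $\kappa s/2$ useful indices, except with probability at most $\exp(-\kappa^2s/2)$.

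Let $A_x$ be the event that there are at least $\kappa s/2$ useful indices, $Z\cup Y$ blocks at most $\sqrt q$ vertices, $x\notin B_1(Y)$, and $x$ has no expression as in the statement. By Lemma~\ref{lem:admissible} and a union bound over $x$, it is enough to prove that $\Pr(A_x)\leq2^{-s}$.

Suppose that $A_x$ occurs. For each useful $i$, with $y_i=y(a,b)$, one of $a,b$ is not free for $Z_x\cup Y$. Let us choose a combination of weight at most 3 that witnesses this, and join $i$ to the other useful indices involved in it. The resulting graph on the useful indices has average degree at most 6. By Tur\'an's theorem, it has a set of pairwise nonadjacent vertices containing at least a seventh of them. Let $J$ be such a set, of size $t=\lceil\kappa s/14\rceil$, and put
$$W_J=Z_x\cup(y_j)_{j\notin J}.$$
The witness of an index $i\in J$ is a combination of $W_J\cup(y_i)$. Hence, for every $i\in J$, the element $y_i$ belongs to
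$$E_J=\{y(a,b)\mid a\text{ or }b\text{ is not free for }W_J\cup(y(a,b))\}.$$
Moreover, $x\notin B_1(W_J)$ and $W_J$ blocks at most $\sqrt q$ vertices.

Now let us fix any set $J$ of $t$ indices, and condition on values of $(y_j)_{j\notin J}$ for which these last two properties hold. This determines $E_J$. By \eqref{eq:free}, there are $O(q^{1.95})$ pairs in which $a$ or $b$ is not free for $W_J$. By Lemma~\ref{lem:self}, applied also with $(a,e)$ and $(b,e')$ interchanged, only $O(q^{7/4})$ other pairs contribute to $E_J$. Thus $|E_J|/|\Omega|\leq c_2q^{-0.05}$ for a constant $c_2$. The $y_i$ with $i\in J$ are still independent and uniform. Adding over the at most $2^s$ sets $J$, it is obtained for large $q$ that
$$\Pr(A_x)\leq2^s\bigl(c_2q^{-0.05}\bigr)^{\kappa s/14}\leq2^{-s},$$
as required.
\end{proof}

\section{Dimension of the Codes}\label{sec:dimension}

The number of generators is adjusted in two steps. Adding the members of $Z$ one at a time brings it within $O(\sqrt q)$ of the target. The remaining excess is removed by means of small components of the conflict graph.

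Let us call \textsl{switch} a connected component of $K(Z\cup Y)$ that is a path on three unblocked vertices and has both its edges in $K(Y)$. A switch has two maximal independent sets, of sizes 1 and 2.

\begin{lemma}\label{lem:switch}
With high probability there are at least $q^{0.7}$ switches.
\end{lemma}

\begin{proof}
Let $T$ be the number of components of $K(Z\cup Y)$ that are paths on three vertices, blocked or not, with both edges in $K(Y)$. For distinct indices $i,i',j,j'$ and distinct $a,b,c\in I$, let us consider the event
$$y_{i'}-y_i=h_a-h_b,\qquad y_{j'}-y_j=h_a-h_c.$$
The set $\Omega$ is invariant under translations of level 0. So this event has probability $|\Omega|^{-2}$ and, conditionally on it, the members of $Y$ other than $y_{i'},y_{j'}$ are independent and uniform.

Take a combination of weight at most 2 that involves $Y$ and is different from $\pm(y_{i'}-y_i)$ and $\pm(y_{j'}-y_j)$. After substituting for $y_{i'}$ and $y_{j'}$, it has coefficient $\pm1$ or $\pm2$ on one of the remaining variables. Hence it produces an edge at $a$, $b$ or $c$ with conditional probability $O(1/q)$. There are $O(s\sqrt q)$ such combinations, so with conditional probability $1-O(q^{-0.05})$ none of them does. If the event occurs and none of them does, call the tuple $(i,i',j,j',a,b,c)$ successful.

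Since $a,b,c\in I$, a successful tuple gives a component counted by $T$, with middle vertex $a$. The combinations producing its two edges are unique up to sign, so it comes from at most two successful tuples. Therefore, for a constant $c_3>0$,
$$\mathbb ET\geq\bigl(\tfrac12-o(1)\bigr)\frac{s^4|I|^3}{|\Omega|^2}\geq c_3q^{0.8}.$$
Changing one $y_i$ alters $O(\sqrt q)$ edges of $K(Z\cup Y)$ and of $K(Y)$. Since components are disjoint, it changes $T$ by $O(\sqrt q)$. By \eqref{eq:mcd}, $T\geq c_3q^{0.8}/2$ except with probability at most $\exp(-c_4q^{0.15})$, where $c_4>0$. By Lemma~\ref{lem:admissible}, with high probability at most $\sqrt q$ of these components contain a blocked vertex.
\end{proof}

\begin{theorem}\label{thm:interval}
Let $\ell\geq5$ be a prime, $C>0$ and $0<\varepsilon<1$. Let $q$ be a prime power coprime to 6, sufficiently large in terms of $\ell,C,\varepsilon$. Let $P$ be a 4-independent family of at most $C\sqrt q$ elements of level 0 in $\Gamma=\Z_\ell\times\F_q^2$. Then, for every integer $n$ with
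$$\alpha(P)+\varepsilon q\leq n\leq(1-\varepsilon)q,$$
there is a 4-independent family $H$ of exactly $n$ elements with $B_3(H)=\Gamma$.
\end{theorem}

\begin{proof}
Let $Z$ be given by Lemma~\ref{lem:thin}, and let us fix $Y$ satisfying the conclusions of Lemma~\ref{lem:admissible}, Theorem~\ref{thm:cover} and Lemma~\ref{lem:switch}. For $0\leq t\leq|Z|$, let $V_t$ consist of $Y$ and the first $t$ members of $Z$. These families are admissible. Put
$$f(t)=\alpha(V_t)+|V_t|.$$
The graph $K(Y)$ has $O(s^2)=O(q^{0.9})$ edges and at most $\sqrt q$ blocked vertices, so $f(0)\geq n$. On the other hand,
$$f(|Z|)\leq\alpha(P)+\varepsilon q/2+O(\sqrt q)<n.$$
Passing from $V_t$ to $V_{t+1}$ adds $O(\sqrt q)$ edges and at most $\sqrt q$ blocked vertices. Hence the last $t$ with $f(t)\geq n$ satisfies $f(t)-n=O(\sqrt q)$.

Since $Y\subseteq V_t\subseteq Z\cup Y$, every switch is a component of $K(V_t)$ with no blocked vertex. So an independent set of size $\alpha(V_t)$ contains both ends of every switch. In exactly $f(t)-n$ of the switches, let us replace the two ends by the middle vertex. The result is a maximal independent set $S$ of $K(V_t)$, and $H=H(S,V_t)$ has exactly $n$ members. By Theorem~\ref{thm:correction}, $H$ is 4-independent and $S$ contains every vertex that is free for $V_t$.

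It remains to be checked that every $x\in\Gamma$ lies in $B_3(H)$.
\begin{enumerate}
\item If $x=\pm h_a$, this is part of Theorem~\ref{thm:correction}.
\item Let $x$ be any other element of level $\pm1$. By symmetry, the level may be taken to be 1. By \eqref{eq:free}, one of the $\eta q$ disjoint sets of Lemma~\ref{lem:thin} consists of vertices that are free for $V_t$. Thus $x=h_a+h_b-h_c$ with $a,b,c\in S$.
\item Let $x$ have any other level. If $x\in B_1(V_t)$ there is nothing to prove. Otherwise $x\notin B_1(Y)$ and $V_t\subseteq Z_x\cup Y$. Then Theorem~\ref{thm:cover} gives $x=y_i\pm h_a\pm h_b$ with $a,b$ free for $V_t$, and so $a,b\in S$.\qedhere
\end{enumerate}
\end{proof}

To apply this theorem, families $P$ with small $\alpha(P)$ are needed. In both applications $|\Gamma|$ is of order $n^2$ and greater than $5n^2$, so the inequalities of Lemma~\ref{lem:code} hold for large $n$.

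\subsection{Case of a fixed alphabet}

\begin{lemma}\label{lem:cliques}
Let $q=p^k$ with $p\geq5$ prime and $k\geq4$. There is a 4-independent family $P$ of level 0 with $|P|\leq p^{3/2}\sqrt q$ and $\alpha(P)\leq q/p^2$.
\end{lemma}

\begin{proof}
Let $d\in\{2,3\}$ be such that $k+d$ is even, and let $Q=p^{(k+d)/2}\leq q$. Let $U$ be an $\F_p$-subspace of $\F_q$ of dimension $d$, and let $g\in\F_q\setminus U$. By comparing dimensions, there is an $\F_p$-linear bijection
$$\psi:\F_Q\times\F_Q\longrightarrow\{0\}\times U\times\F_q$$
that sends $\{0\}\times\F_Q$ into $\{0\}\times\{0\}\times\F_q$. Let $P$ consist of the $Q$ elements $(0,g,0)+\psi(t,t^2)$, $t\in\F_Q$.

Consider a vanishing combination of weight at most 4, with coefficients $c_t$. Its second coordinate, taken modulo $U$, shows that $p$ divides $\sum c_t$. Hence $\sum c_t=0$ and $\sum c_t(t,t^2)=0$. By the first item of Lemma~\ref{lem:parabola}, applied to $\F_Q$, all the $c_t$ are zero.

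The differences $(t-t',t^2-t'^2)$ take every value in $\F_Q^2$ with nonzero first coordinate. Thus every $(0,u,v)$ with $u\in U\setminus\{0\}$ is a difference of two members of $P$. In particular, $a$ and $b$ are adjacent in $K(P)$ whenever $a-b\in U\setminus\{0\}$. So the cosets of $U$ are cliques, and $\alpha(P)\leq q/p^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $k=\lceil\log_p(5n/4)\rceil$ and $q=p^k$. Then
$$\frac{2q}{p^2}<\frac{4q}{5p}<n\leq\frac{4q}5<\Bigl(1-\frac1{p^2}\Bigr)q.$$
For large $n$, Theorem~\ref{thm:interval} applies with $\ell=p$, $C=p^{3/2}$, $\varepsilon=p^{-2}$ and the family of Lemma~\ref{lem:cliques}. Here $\Gamma\cong\Z_p^{2k+1}$, so Lemma~\ref{lem:code} gives a 2-quasi-perfect code with $p^{2k+1}$ cosets over $\Z_m^n$, for every multiple $m$ of $p$. Its density is greater than $2n^2/(pq^2)>p^{-3}$. A 2-error correcting code with $p^3$ times as many codewords would have density greater than 1.
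\end{proof}

\subsection{Case of a growing alphabet}

\begin{lemma}\label{lem:matching}
For every large prime $q$ there is a 4-independent family $P$ of level 0 with $|P|\leq\sqrt q$ and $\alpha(P)\leq0.99q$.
\end{lemma}

\begin{proof}
By Erd\H{o}s and Tur\'an \cite{ET}, any $N$ consecutive integers contain a Sidon set, that is, a set whose positive differences are distinct, of size $(1-o(1))\sqrt{N/2}$. So the open interval $(q/8,q/4)$ contains a Sidon set $R$ of size $\lfloor\sqrt q/5\rfloor$. Let $P$ consist of the elements $(0,t,0)$, $t\in R$.

A combination of $R$ of weight at most 4 has absolute value smaller than $q$. If it vanishes modulo $q$, then it vanishes in $\Z$. Since the sum of any two elements of $R$ exceeds every element of $R$, it must have as many positive as negative terms. By the Sidon property it is trivial. Hence $P$ is 4-independent.

For each positive difference $w$ of $R$, the equality $(0,w,0)=h_{w/2}-h_{-w/2}$ shows that $\{w/2,-w/2\}$ is an edge of $K(P)$. These $\binom{|R|}2\geq q/100$ edges are pairwise disjoint.
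\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
It may be assumed that $\varepsilon<1/300$. By the prime number theorem, for large $n$ there is a prime $q$ with $(1-2\varepsilon)q\leq n\leq(1-\varepsilon)q$. Theorem~\ref{thm:interval} applies with $\ell=5$, $C=1$ and the family of Lemma~\ref{lem:matching}. By Lemma~\ref{lem:code} with $m=5q$, a 2-quasi-perfect code is obtained whose density exceeds $2n^2/(5q^2)\geq\frac25(1-2\varepsilon)^2\geq\frac25-2\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Codes of Density Greater than $2/3$}\label{sec:dense}

The density in Theorem~\ref{thm:all} is limited by the use of five levels. Three levels are enough if no three generators add up to zero. In this section this is arranged in a multiplicative group.

Let $q\equiv1\pmod6$ be a prime power, so that $-3$ is a nonzero square in $\F_q$. Let $\nu\in\F_q$ be a nonsquare and write $\F_{q^2}=\F_q(\theta)$ with $\theta^2=\nu$. The elements of trace $-1$ over $\F_q$ are
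$$\beta_a=-\frac{\theta+a}{2\theta},\qquad a\in\F_q.$$
They form the Sidon set of Bose \cite{Bose}, whose basic property is recalled first.

\begin{lemma}\label{lem:bose}
The product $\beta_a\beta_b$ determines $\{a,b\}$. The quotients $\beta_a/\beta_b$ with $a\neq b$ are exactly the elements of $\F_{q^2}\setminus\F_q$.
\end{lemma}

\begin{proof}
The first claim follows from $(\theta+a)(\theta+b)=(\nu+ab)+(a+b)\theta$. It implies that the $q^2-q$ quotients are distinct. None of them is in $\F_q$, since $\theta+a=\gamma(\theta+b)$ with $\gamma\in\F_q$ forces $\gamma=1$ and $a=b$.
\end{proof}

The trace $-1$ has been chosen because of the next lemma, which serves for both the error correction and the covering radius.

\begin{lemma}\label{lem:triple}
An element $\gamma\in\F_q^*$ has the form $\beta_a\beta_b\beta_c$, with $a,b,c\in\F_q$ not necessarily distinct, if and only if $\gamma\neq1$.
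\end{lemma}

\begin{proof}
The equation reads $(\theta+a)(\theta+b)(\theta+c)=-8\gamma\nu\theta$. With $\sigma=b+c$ and $\pi=bc$, it becomes
$$a\sigma+\pi=-\nu(1+8\gamma),\qquad \nu\sigma+a\pi=-\nu a.$$
Since $a^2\neq\nu$, for each $a$ this linear system has the unique solution
$$\sigma=\frac{-8\gamma\nu a}{a^2-\nu},\qquad \pi=\frac{\nu\bigl(\nu(1+8\gamma)-a^2\bigr)}{a^2-\nu}.$$
Then $\sigma^2-4\pi=g(a)/(a^2-\nu)^2$, where
$$g(X)=4\nu\bigl(X^4+\nu(16\gamma^2-8\gamma-2)X^2+\nu^2(1+8\gamma)\bigr).$$
Therefore, $\gamma$ has the required form if and only if $g(a)$ is a square, possibly zero, for some $a\in\F_q$.

If $\gamma=1$, then $g(a)=4\nu(a^2+3\nu)^2$. As $-3\nu$ is a nonsquare, $a^2+3\nu\neq0$, and $g(a)$ is a nonsquare for every $a$.

Now let $\gamma\neq1$. If $1+8\gamma=0$, then $g(0)=0$. Otherwise $g/(4\nu)$ is a quadratic polynomial in $X^2$ with nonzero constant term and with discriminant $256\nu^2\gamma^3(\gamma-1)\neq0$. Thus $g$ has four distinct roots, and the smooth projective model of $Y^2=g(X)$ has genus 1. By the Hasse--Weil bound, it has at least $q+1-2\sqrt q>0$ rational points. Its two points at infinity are not rational, because the leading coefficient $4\nu$ is a nonsquare. Hence there is an affine rational point, as required.
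\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $q=n$, $\Gamma=\Z_3\times\F_{q^2}^*$ and $H=((1,\beta_a))_{a\in\F_q}$. Suppose that a combination of weight at most 4 equals the identity. The sum of its coefficients is 0 or $\pm3$. In the first case it is trivial by Lemma~\ref{lem:bose}. In the second case its weight is 3 and all its signs agree. This gives $\beta_a\beta_b\beta_c=1$, contrary to Lemma~\ref{lem:triple}. So $H$ is 4-independent.

An element $(0,\gamma)$ other than the identity lies in $B_2(H)$ if $\gamma\notin\F_q$, by Lemma~\ref{lem:bose}, and in $B_3(H)$ if $\gamma\in\F_q$, by Lemma~\ref{lem:triple}. For an element $(1,\gamma)$, at most one $a$ satisfies $\gamma/\beta_a\in\F_q$. Any other $a$ gives $\gamma=\beta_a\beta_b/\beta_c$ for some $b,c$. The elements $(-1,\gamma)$ follow by symmetry. Hence $B_3(H)=\Gamma$.

Finally, $2q^2+2q+1<3(q^2-1)<8\binom q3$ for $q\geq7$, and $\Gamma$ has exponent $q^2-1$. The result follows from Lemma~\ref{lem:code}.
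\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Quality of the Codes}

The redundancy in Theorem~\ref{thm:main} is optimal on whole intervals of dimensions. If $p^k/\sqrt2\leq n\leq\frac45p^k$, then $r=2k+1$ and a sphere of radius 2 has more than $p^{2k}$ words. For these $n$, the quasi-perfect codes obtained are as large as any linear 2-error correcting code over $\Z_p^n$.

The threshold $n_0(p)$ must depend on $p$. The number of cosets of a linear 2-quasi-perfect code over $\Z_p^n$ is a power of $p$ lying between $2n^2+2n+1$ and $\frac13(2n+1)(2n^2+2n+3)$, the size of the sphere of radius 3 in $\Z^n$. For large $p$ there is no such power when $p/\sqrt2\leq n\leq0.9p$. Thus $n_0(p)>0.9p$ for large $p$.

\subsection{Open Problems}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:all} are probabilistic, and the thresholds that they give are very large. It would be useful to have explicit codes and to know whether $n_0(p)$ can be bounded by a polynomial in $p$. Corollary~\ref{cor:main} does not cover the alphabets of size $2^a3^b$.

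Regarding density, it is left open whether the constant $2/5$, valid in all large dimensions, can be raised to the $2/3$ of Theorem~\ref{thm:dense}, and whether some infinite family has limiting density above $2/3$.

Finally, only radius 2 has been treated. Camarero and Mart\'{\i}nez \cite{CM} found 3-quasi-perfect codes in dimensions 4, 6 and 8, and proposed the search for an infinite family. The present method uses the fact that a combination of two extra generators conflicts with at most one pair of the others. This fails for larger radii, so that problem is not settled here.

\end{document}
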